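\documentclass{amsart}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\dcf{\operatorname{DCF}}
\def\ccm{\operatorname{CCM}}
\def\dccm{\operatorname{DCCM}}
\def\ccmn{\ccm_{\forall,\nabla}}
\def\tp{\operatorname{tp}}
\def\dcl{\operatorname{dcl}}
\def\loc{\operatorname{loc}}
\def\ga{\operatorname{GA}}
\def\da{\operatorname{DA}}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\U{\mathcal U}

\begin{document}

\title[A short construction of DCCM]{A short construction of the theory of differentially closed CCM-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

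\begin{abstract}
Moosa characterised the existentially closed differential $\ccm$-structures by a geometric axiom, and deduced that they form an elementary class.
A simpler proof of this theorem is given.
The differential structure is treated as a linear condition on finite tuples, and a dimension count then decides which differential equations can be solved in an extension.
The same count yields quantifier elimination and completeness.
Neither definability of irreducibility nor an amalgamation lemma is needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Pierce and Pillay~\cite{pp} showed that differentially closed fields of characteristic zero can be described in terms of varieties and their prolongations, with no mention of differential polynomials.
Such a description can make sense in geometries that have tangent spaces but no global co-ordinates.
One of these is the geometry of compact complex spaces, whose first-order theory, $\ccm$, goes back to Zilber~\cite{zilber}.

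In~\cite{moosa}, in order to study meromorphic vector fields, Moosa added to $\ccm$ a section $\nabla:S\to TS$ for each sort $S$, subject to the chain rule.
His main theorem, \cite[Theorem~5.5]{moosa}, characterises the existentially closed models of the resulting universal theory $\ccmn$ by an axiom in the style of Pierce and Pillay.
It produces a model companion, $\dccm$.
I know of no other proof in the literature.
Le\'on S\'anchez and Mohamed~\cite{lsm} have since placed $\dccm$ in an abstract framework, but there the existence of the companion is a hypothesis, and the other hypotheses are checked using Moosa's lemmas.

The proof given here rests on two observations.
The first is that the axioms for $\nabla$ say exactly that $\nabla a$ is tangent to the locus of $a$, for every finite tuple $a$.
This makes sense on an arbitrary set, so $\nabla$ can be extended one point at a time without forming definable closures.
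The admissible values at a new point $b$ make up an affine space of dimension $\dim(b/A)$.
The second is that this affine space can be recognised by its dimension alone, which is a first-order matter.

In detail, the aims are:
\begin{enumerate}
\item
to decide when a differential equation has a solution in an extension (Proposition~\ref{solvable});
\item
to deduce Moosa's theorem, together with a second axiom scheme that is visibly first-order (Theorem~\ref{main}); and,
\item
to read off that the model companion exists, eliminates quantifiers, and is complete (Corollary~\ref{qe}).
\end{enumerate}
Several steps of~\cite{moosa} become unnecessary.
These are the extension of $\nabla$ to definable closures with its well-definedness checks (3.3 and~5.2 there), the comparison of presentations of a prolongation~(4.1), the calculation in iterated tangent spaces~(5.5), the appeal to definability of irreducibility and dominance (after~5.5), and the amalgamation argument by forking (6.1--6.3).
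No result about differential structures is quoted from that paper.

Some ingredients are inherited.
The setting is Moosa's, as are the uses of generic smoothness~\cite[4.3]{moosa}, of a maximal extension~\cite[5.3]{moosa}, and of generic points to verify the geometric axiom~\cite[5.4]{moosa}.
The first observation above is modelled on the classical linear criterion for extending derivations of fields~\cite[VIII, \S5]{lang}, and the reduction to equations of order one is standard.
Axioms for generic derivations phrased in terms of dimension appear in the work of Fornasiero and Kaplan~\cite{fk} and of Fornasiero and Terzo~\cite{ft}.
Theirs use field co-ordinates, which a sort of $\ccm$ need not have.

The proof of the main theorem ends in Section~\ref{sec:ec}.
Section~\ref{sec:more} is a supplement, closer to~\cite{moosa} in its methods.
It recovers total transcendence (with a bound on Morley rank), elimination of imaginaries, and the link with vector fields.
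Moosa's descriptions of definable closure, algebraic closure and forking are not revisited.

\bigskip
\section{Loci and their tangent spaces}
\label{sec:loci}

\noindent
We begin with the setting of~\cite[Section~2]{moosa}.
A {\em meromorphic variety} is a dense Zariski open subset of a reduced compact complex space, with the induced Zariski topology.
A holomorphic or meromorphic map between two of them is {\em definable} if it extends meromorphically to the compactifications.
The structure $\M$ has the irreducible meromorphic varieties as sorts, and the Zariski closed subsets of their products as predicates.
Its language is $L$ and its theory is $\ccm$.
As in~\cite{moosa}, we identify a finite tuple with a point of the product sort, and a point of an irreducible locally closed $Z\subseteq S$ with the corresponding point of the sort $Z$.

The tangent space $\pi:TS\to S$ of a meromorphic variety is again one,\footnote{When $S$ is singular, $TS$ may be reducible. We admit these $0$-definable sets as sorts too.}
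and the vector space operations on its fibres are definable.
We have $T(S\times S')=TS\times TS'$, and if $Z\subseteq S$ is closed, with its reduced structure, then $TZ$ is closed in $TS$.
In a model $\U\models\ccm$, each $T_aZ$ is therefore a finite-dimensional vector space over the field $\mathbb C(\U)$.
All linear algebra will be over this field.

For $A\subseteq\U$, an {\em $A$-closed} subset of $S$ is a fibre $Z_p$, where $Z\subseteq P\times S$ is a closed set of $\M$ and $p$ is a tuple from $A$.
We use the following standard properties of $\ccm$, for which see~\cite{zilber} and~\cite[Section~2]{ret}.

\begin{fact}
\label{ccm}
$\ccm$ eliminates quantifiers.
Moreover, for $A$ a small subset of a sufficiently saturated model $\U$, the following hold.
\begin{itemize}
\item[(a)]
The $A$-closed sets form a noetherian topology.
So each $b$ lies in a least $A$-closed set $\loc(b/A)$, in which it is said to be {\em generic} over $A$.
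Every $A$-irreducible $A$-closed set has a generic point.
An $A$-definable set containing $b$ contains a nonempty $A$-open subset of $\loc(b/A)$.
\item[(b)]
Complex dimension is definable in definable families in $\M$, and so makes sense for definable sets in any model.
(We put $\dim\emptyset=-\infty$.)
\item[(c)]
Write $\dim(b/A):=\dim\loc(b/A)$.
If $D\neq\emptyset$ is $A$-definable then $\dim D=\max\{\dim(b/A):b\in D(\U)\}$.
Also, $\dim(a,b/A)=\dim(a/A)+\dim(b/Aa)$.
\end{itemize}
\end{fact}

We omit $A$ when it is empty.
As a locus involves only finitely many parameters, $\dim(b/A)$ is the least value of $\dim(b/a)$ for finite tuples $a$ from $A$.
For any finite tuple $a$, put
$$T(a):=T_a\loc(a).$$
The only further geometry we need is generic smoothness.

\begin{lemma}
\label{sard}
The vector space $T(a)$ has dimension $\dim(a)$, and the co-ordinate projection maps $T(a,b)$ onto $T(a)$.
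\end{lemma}

\begin{proof}
The smooth points of $P:=\loc(a)$ form a dense Zariski open set, which contains $a$.
This gives the first claim.
Let $Z:=\loc(a,b)$, and let $\rho:Z\to P$ be the projection, which is dominant.
Working in $\M$, restrict $\rho$ to the smooth points of $Z$ that lie over smooth points of $P$.
The image is constructible and dense, so by Sard's theorem it contains a regular value.
Hence the $0$-definable set of $z\in Z$ with $d\rho(T_zZ)=T_{\rho(z)}P$ has nonempty euclidean interior.
It is thus Zariski dense, and contains the generic point $(a,b)$.
\end{proof}

\bigskip
\section{Derivations}
\label{sec:der}

\noindent
Here is the theory whose model companion is sought~\cite[Definition~3.2]{moosa}.

\begin{definition}
\label{theory}
The language $L_\nabla$ adds to $L$ a function symbol $\nabla:S\to TS$ for each sort $S$.
The theory $\ccmn$ consists of $\ccm_\forall$ and the universal axioms:
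\begin{enumerate}
\item
$\pi(\nabla x)=x$;
\item
if $f(x)=y$ then $df(\nabla x)=\nabla y$, for each definable meromorphic map $f$ between sorts.
\end{enumerate}
\end{definition}

Axiom~(2) is read at the points where $f$ is holomorphic; Remark~\ref{graphs} shows that the reading with closed graphs is equivalent.
Applied to projections, it says that $\nabla$ acts on tuples co-ordinatewise.
We now replace the axioms by a condition that does not mention maps.

\begin{definition}
Let $A$ be any subset of $\U\models\ccm$.
A {\em derivation on $A$} is a map $\nabla:A\to\U$ which, applied co-ordinatewise, satisfies
\begin{equation}
\label{tangent}
\nabla a\in T(a)\quad\text{for every finite tuple $a$ from $A$.}
\end{equation}
\end{definition}

If $\nabla a\in T(a)$ holds for one tuple, then it holds for those obtained by omitting, permuting or repeating co-ordinates.
It also forces equal co-ordinates to receive equal values, since the tangent space of a diagonal is a diagonal.

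\begin{lemma}
\label{relational}
An $L_\nabla$-structure $(A,\nabla)$, with $A\subseteq\U\models\ccm$, is a model of $\ccmn$ if and only if $\nabla$ is a derivation on $A$.
\end{lemma}

\begin{proof}
For $a\in S(A)$, the axioms applied to the inclusion $\loc(a)\to S$ give~(\ref{tangent}).
Conversely, (\ref{tangent}) contains Axiom~(1).
If $f(a)=b$ then $\loc(a,b)$ lies in the closure $\Gamma$ of the graph of $f$, so $(\nabla a,\nabla b)\in T_{(a,b)}\Gamma$.
As $f$ is holomorphic at $a$, this tangent space is the graph of $d_af$.
That is Axiom~(2).
\end{proof}

\bigskip
\section{The prolongation at a point}
\label{sec:prol}

\noindent
Fix a derivation $\nabla$ on a subset $A$ of $\U\models\ccm$, and a point $b\in S(\U)$.
With $a$ ranging over the finite tuples from $A$, set
$$\tau(b/a):=\{v\in T_bS:(\nabla a,v)\in T(a,b)\},\qquad\tau(b/A):=\bigcap_a\tau(b/a).$$
The following is our only extension result.

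\begin{proposition}
\label{extend}
\mbox{}
\begin{itemize}
\item[(a)]
$\tau(b/A)$ is a nonempty affine subspace of $T_bS$ of dimension $\dim(b/A)$.
It equals $\tau(b/a)$ whenever $\dim(b/a)=\dim(b/A)$.
\item[(b)]
For each $v\in\tau(b/A)$, there is a derivation on all of $\U$ that extends $\nabla$ and sends $b$ to $v$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{sard}, $\tau(b/a)$ is a fibre of the linear surjection $T(a,b)\to T(a)$.
So it is a nonempty affine space of dimension $\dim(a,b)-\dim(a)=\dim(b/a)$.
Lengthening $a$ can only shrink $\tau(b/a)$, so these spaces form a downward directed family.
The intersection of such a family is any member of least dimension.
This proves~(a).

To say that $v\in\tau(b/A)$ is to say that $\nabla b:=v$ extends $\nabla$ to a derivation on $A\cup\{b\}$.
By Zorn's lemma, extend further to a derivation with maximal domain $B\subseteq\U$.
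For any $c$ in $\U$ we have $\tau(c/B)\neq\emptyset$ by~(a), so the derivation extends to $B\cup\{c\}$.
Hence $B=\U$.
\end{proof}

The geometric axiom is stated in terms of Moosa's prolongation spaces.
Present an $A$-closed set $X\subseteq S$ as $Z_p$, where $Z\subseteq P\times S$ is closed and $p\in P(A)$ is generic in $P$.
Then
$$\tau X:=\{v\in TS:(\nabla p,v)\in TZ\},$$
and $\tau_bX$ denotes the fibre above $b$.
Everything below holds whichever presentation is chosen.

\begin{lemma}
\label{compare}
If $X=\loc(b/A)$ then $\tau_bX=\tau(b/A)$.
\end{lemma}

\begin{proof}
Let $Z':=\loc(p,b)\subseteq Z$.
Then $Z'_p$ is an $A$-closed subset of $X$ containing $b$, so $Z'_p=Z_p$.
As $p$ is generic, $Z'$ and $Z$ agree above a nonempty Zariski open subset of $P$.
So they have the same tangent space at $(p,b)$, that is, $\tau_bX=\tau(b/p)$.
Since $\loc(b/p)=X$, Proposition~\ref{extend}(a) gives $\tau(b/p)=\tau(b/A)$.
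\end{proof}

\begin{remark}
\label{graphs}
This remark only reconciles conventions.
Suppose Axiom~(2) is read with the Zariski closed graphs $\Gamma(f)$ and $\Gamma(df)$.
Every derivation still satisfies it.
Indeed, let $\mu:\widetilde\Gamma\to\Gamma(f)$ be a resolution of singularities.
Then $d\mu$ maps a dense open subset of the vector bundle $T\widetilde\Gamma$ into $\Gamma(df)$, and hence all of it.
Extend the derivation to $\U$.
Any $a\in\Gamma(f)(\U)$ is of the form $\mu(\tilde a)$, and so $\nabla a=d\mu(\nabla\tilde a)\in\Gamma(df)$.
\end{remark}

\bigskip
\section{Existentially closed models}
\label{sec:ec}

\noindent
Let $(A,\nabla)\models\ccmn$, and embed $A$ in a sufficiently saturated $\U\models\ccm$.
By an {\em equation over $A$} I mean a formula $\nabla x\in W$, where $W\subseteq TS$ is (quantifier-free) $L$-definable over $A$.
It is {\em solvable} if it has a solution in some model of $\ccmn$ extending $(A,\nabla)$.

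Modulo $\ccmn$, every existential $L_\nabla$-sentence over $A$ says that some equation over $A$ has a solution.
To see this, introduce a new variable for each subterm.
For example, $\exists x\,(\nabla\nabla x\in V)$ becomes $\exists x_0x_1\,(\nabla x_0=x_1\wedge\nabla x_1\in V)$.
The sentence takes the form $\exists x\,\psi(x,\nabla x)$ with $\psi$ a quantifier-free $L$-formula over $A$, and we let $W$ be defined by $\psi(\pi(w),w)$.
In particular, $(A,\nabla)$ is existentially closed if and only if every solvable equation over $A$ has a solution in $A$.

To test for solvability, take a $0$-definable closed set $Z\subseteq P\times S$, a point $p\in P(A)$, and an integer $d\geq0$.
No irreducibility or genericity is assumed.
For $x\in Z_p$, the set
$$F_x:=\{v\in T_xS:(\nabla p,v)\in TZ\}$$
is empty or an affine space.
Let
$$D(Z,p,d,W):=\{x\in Z_p: F_x\text{ has dimension $d$ and meets }W\}.$$
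This set is $L$-definable, uniformly in $\nabla p$ and the parameters of $W$.
So, by Fact~\ref{ccm}(b) and quantifier elimination in $\ccm$, the condition
\begin{equation}
\label{test}
\dim D(Z,p,d,W)\geq d
\end{equation}
is expressed by a quantifier-free $L_\nabla$-formula in $p$ and the parameters of $W$.

\begin{proposition}
\label{solvable}
For an equation $\nabla x\in W$ over $A$, the following are equivalent:
\begin{itemize}
\item[(i)]
it is solvable;
\item[(ii)]
$W$ meets $\tau(b/A)$ for some $b\in S(\U)$;
\item[(iii)]
$(\ref{test})$ holds for some $Z$, some $d$, and some $p$ from $A$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose $b$ is a solution in some extension.
By quantifier elimination and saturation, we may embed the $L$-structure $A\cup\{b,\nabla b\}$ in $\U$ over $A$.
Then $\nabla b\in W\cap\tau(b/A)$ by Lemma~\ref{relational}.
So~(i) implies~(ii).
The converse follows from Proposition~\ref{extend}(b) and Lemma~\ref{relational}.

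Assume~(ii).
Let $d:=\dim(b/A)$, choose $p$ from $A$ with $\dim(b/p)=d$, and let $Z:=\loc(p,b)$.
By Proposition~\ref{extend}(a), $F_b=\tau(b/p)=\tau(b/A)$ has dimension $d$ and meets $W$.
So $b\in D(Z,p,d,W)$.
This set is definable over $A$, because $\nabla p$ is in $A$.
Its dimension is therefore at least $\dim(b/A)=d$.

Assume~(iii), and choose $b\in D(Z,p,d,W)$ with $\dim(b/A)\geq d$.
As $\loc(p,b)\subseteq Z$, we have $\tau(b/A)\subseteq F_b$.
The first of these affine spaces has dimension at least $d$, and the second has dimension $d$.
So they are equal, and $\tau(b/A)$ meets $W$.
\end{proof}

We come to the main theorem.
The equivalence of~(i) and~(ii) is the statement of~\cite[Theorem~5.5]{moosa}.

\begin{theorem}
\label{main}
For $(\N,\nabla)\models\ccmn$, the following are equivalent:
\begin{itemize}
\item[(i)]
$(\N,\nabla)$ is existentially closed.
\item[(ii)]
$\N\models\ccm$, and the geometric axiom holds:
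\begin{itemize}
\item[($\ga$)]
Whenever $X\subseteq S$ and $Y\subseteq\tau X$ are irreducible $\N$-closed sets with $\pi(Y)$ Zariski dense in $X$, and $Y_0\subsetneq Y$ is $\N$-closed, some $a\in X(\N)$ has $\nabla a\in Y\setminus Y_0$.
\end{itemize}
\item[(iii)]
$\N\models\ccm$, and the dimension axiom holds:
\begin{itemize}
\item[($\da$)]
Whenever $W\subseteq TS$ is $L$-definable over $\N$, and $(\ref{test})$ holds for some $Z$, some $d$, and some $p$ from $\N$, some $a\in S(\N)$ has $\nabla a\in W$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Embed $\N$ in a sufficiently saturated $\U\models\ccm$.
By Proposition~\ref{extend}, $\nabla$ extends to $\U$.
So if~(i) holds then $\N$ is existentially closed in $\U$, and hence $\N\preceq\U$ by quantifier elimination and the Tarski--Vaught test.
We may therefore assume throughout that $\N\models\ccm$.

Now~(i) and~(iii) are equivalent by Proposition~\ref{solvable}.
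For the equivalence of~(i) and~(ii), it suffices to show that $\nabla x\in W$ is solvable exactly when $W$ contains a set $Y\setminus Y_0$ as in~$(\ga)$.

Suppose $W\supseteq Y\setminus Y_0$, and let $c\in Y(\U)$ be generic over $\N$.
Then $c\in W$, and $b:=\pi(c)$ is generic in $X$ over $\N$.
By Lemma~\ref{compare}, $c\in\tau_bX=\tau(b/\N)$.
So the equation is solvable by Proposition~\ref{solvable}.

Conversely, if it is solvable, take $b$ and $c\in W\cap\tau(b/\N)$ in $\U$.
The sets $X:=\loc(b/\N)$ and $Y:=\loc(c/\N)$ are irreducible, and $\pi(Y)$ is dense in $X$.
By Lemma~\ref{compare}, $c$ lies in the $\N$-closed set $\tau X$, so $Y\subseteq\tau X$.
By Fact~\ref{ccm}(a), $W\supseteq Y\setminus Y_0$ for some $\N$-closed $Y_0\subsetneq Y$.
\end{proof}

Condition~$(\da)$ is a first-order scheme, with one sentence for each $Z$, each $d$, and each definable family of sets $W$.
Let $\dccm$ be the theory $\ccmn\cup\ccm\cup(\da)$.

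\begin{corollary}
\label{qe}
$\dccm$ is the model companion of $\ccmn$.
It eliminates quantifiers and is complete.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} it axiomatises the existentially closed models of the universal theory $\ccmn$, so it is the model companion.

Suppose two models of $\dccm$ share a substructure $A$, and an equation over $A$ has a solution in the first.
By Proposition~\ref{solvable}, an instance of~(\ref{test}) holds with $p$ from $A$.
Being quantifier-free, it holds in the second model, where~$(\da)$ supplies a solution.
So the two models satisfy the same existential sentences over $A$, which gives quantifier elimination.

Finally, every model contains $\M$.
On $\M$ the map $\nabla$ is the zero section, since $T(a)=0$ for standard $a$.
Completeness follows.
\end{proof}

\bigskip
\section{Rank, imaginaries and vector fields}
\label{sec:more}

\noindent
In this supplementary section $(\U,\nabla)$ is a sufficiently saturated model of $\dccm$, while $\loc$, $\dim$ and $\dcl$ keep their meaning in $\ccm$.
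We need three more standard facts about $\ccm$, see~\cite[Section~2]{ret} and~\cite[Section~2]{ps}.
A proper $A$-closed subset of an $A$-irreducible closed set has smaller dimension; $0$-definable functions are piecewise meromorphic; and imaginaries are eliminated.

Given a small $L_\nabla$-substructure $A$ and a point $b$, write
$$b_n:=\nabla^nb,\qquad A_n:=A\cup\{b_i:i<n\},\qquad d_n:=\dim(b_n/A_n).$$
Then $\nabla$ restricts to a derivation on $A_n$ with values in $A_{n+1}$, and $b_{n+1}\in\tau(b_n/A_n)$.
By Proposition~\ref{extend}(a), this is an $A_{n+1}$-closed affine space of dimension $d_n$.
Affine spaces are irreducible, by transfer from $\M$.
As in~\cite[7.5]{moosa}, we get
\begin{equation}
\label{drop}
d_{n+1}\leq d_n,\ \text{ with equality if and only if }\loc(b_{n+1}/A_{n+1})=\tau(b_n/A_n).
\end{equation}
Let $d$ be the eventual value of $d_n$.
There is then an integer $e\geq0$ such that
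$$\dim(b_n/A)=d_0+\dots+d_n=(n+1)d+e$$
for all large $n$.
Put $R(b/A):=\omega d+e$.
This ordinal encodes the analogue of the Kolchin polynomial, whose use in bounding ranks is familiar from differential fields; see~\cite{mcgrail} and~\cite{fkm}.

\begin{lemma}
\label{isolate}
Choose $N\geq1$ with $d_N=d$, and let $V:=\loc(b_N/A)$.
Let $\varphi(x)$ say that $\nabla^Nx\in V$ and that the fibre of $V$ above $\nabla^{N-1}x$ has dimension at most $d$.
Then $\varphi(b)$ holds.
If $\varphi(b')$ holds, then either $R(b'/A)<R(b/A)$ or $\tp(b'/A)=\tp(b/A)$.
\end{lemma}

\begin{proof}
Any $c\in V$ above $b_{N-1}$ has $\dim(c/A_N)\leq\dim V-\dim(b_{N-1}/A)=d$.
So $\varphi(b)$ holds.

Suppose $\varphi(b')$, and use primes for the data attached to $b'$.
Then $\dim(b'_N/A)\leq\dim(b_N/A)$, and $d'_n\leq d'_N\leq d$ for $n\geq N$.
Summing gives $R(b'/A)\leq R(b/A)$.
Equality forces $b'_N$ to be generic in $V$ and $d'_n=d$ for all $n\geq N$.
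In that case $b_n$ and $b'_n$ have the same $L$-type over $A$ for all $n\geq N$, by induction.
Indeed, an $L$-elementary map over $A$ taking $b_n$ to $b'_n$ carries $\tau(b_n/A_n)$ to $\tau(b'_n/A'_n)$, and $b_{n+1}$ and $b'_{n+1}$ are generic in these sets by~(\ref{drop}).
Now apply quantifier elimination.
\end{proof}

\begin{theorem}
The Morley rank of $\tp(b/A)$ is at most $R(b/A)$, so $\dccm$ is totally transcendental.
Moreover, $\dccm$ eliminates imaginaries.
\end{theorem}

\begin{proof}
By Lemma~\ref{isolate} and induction, $R$ bounds the Cantor--Bendixson rank of types over $A$.
When $A$ is an $\aleph_0$-saturated model, this is Morley rank.
In general, pass to an extension of the same Morley rank over such a model, which cannot increase $R$.

For imaginaries we follow~\cite[7.6]{moosa}.
Let $A$ be a sufficiently saturated and homogeneous model.
An automorphism of $A$ that fixes $\tp(b/A)$ fixes $V$.
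One that fixes $V$ preserves $\varphi$ and $R$, and so fixes $\tp(b/A)$ by Lemma~\ref{isolate}.
Hence a code for $V$ in $\ccm$ is a canonical base for $\tp(b/A)$.
Finite sets are also coded in $\ccm$.
In a totally transcendental theory, these two properties imply elimination of imaginaries~\cite[Section~8.4]{tz}.
\end{proof}

A type is {\em finite-dimensional} if $d=0$.
A {\em meromorphic vector field} is an irreducible meromorphic variety $X$ with a definable meromorphic section $v:X\to TX$.
Its {\em generic type} says that $x$ is generic in $X$ and $\nabla x=v(x)$.
This is consistent by Proposition~\ref{extend}(b), as $v(x)\in T(x)=\tau(x/\M)$.
It is complete and finite-dimensional, because Axiom~(2) makes each $\nabla^nx$ a prescribed meromorphic function of $x$.
Moosa's converse~\cite[8.3]{moosa} is now immediate.

\begin{proposition}
Each finite-dimensional $\tp(b/\M)$ is interdefinable with the generic type of some meromorphic vector field.
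\end{proposition}

\begin{proof}
With $A=\M$, choose $N$ such that $d_N=0$.
Then $\tau(b_N/A_N)$ is the single point $\nabla b_N$, which therefore lies in $\dcl(b_N)$.
So $\nabla b_N=v(b_N)$ for a meromorphic vector field $v$ on $\loc(b_N)$, and $b$ is interdefinable with $b_N$.
\end{proof}

\end{document}
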